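# A short proof of Leclerc's highest word theorem for dual canonical bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leclerc proved that, in the quantum shuffle algebra, the dual canonical basis vector $b_g^*$ has largest word $g$, and he identified the coefficient of that word. We give a short proof for every finite type and every order on the simple roots. It includes proofs of the Lalonde–Ram bijection and of Rosso's convexity theorem, on which the statement rests. The argument consists of one induction on height, a dimension count and a determinant. It uses no shuffle products, coproducts or braid group computations.

## 1. Introduction

### Notation

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, positive roots $\Delta^+$ and positive part $\mathfrak n$. Normalize the invariant form so that $(\alpha,\alpha)=2$ for short roots. Let $U=U_q(\mathfrak n)=\bigoplus_\nu U_\nu$ be the $\mathbb Q(q)$-algebra generated by the $e_i$ subject to the $q$-Serre relations. Put $\mathcal A=\mathbb Z[q,q^{-1}]$, and let $U_{\mathcal A}$ be the $\mathcal A$-subalgebra generated by the divided powers of the $e_i$.

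The bar involution is the ring automorphism of $U$ that fixes the $e_i$ and inverts $q$. The anti-automorphism with the same effect on $e_i$ and $q$ is denoted $\sigma$. Kashiwara's derivations $e_i'$ and nondegenerate symmetric form are determined by
$$e_i'(e_j)=\delta_{ij},\qquad e_i'(xy)=e_i'(x)y+q^{-(\alpha_i,|x|)}xe_i'(y),\qquad \langle1,1\rangle=1,\qquad \langle e_i'x,y\rangle=\langle x,e_iy\rangle ,$$
where $|x|$ is the weight of $x$. A star denotes the dual basis for this form.

Fix any total order on $I$. Order the words in $I$ lexicographically, a proper prefix being smaller than the whole word. For $w=i_1\cdots i_k$ put
$$|w|=\alpha_{i_1}+\dots+\alpha_{i_k},\qquad m_w=e_{i_k}\cdots e_{i_1}.$$
Note the reversal: $m_{vw}=m_wm_v$. The Rosso–Green embedding in the quantum shuffle algebra sends $x\in U_\nu$ to
$$\Phi(x)=\sum_{|w|=\nu}(e'_{i_1}\cdots e'_{i_k}x)\,w=\sum_{|w|=\nu}\langle m_w,x\rangle\,w. \tag{1}$$
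For $x\ne0$, let $\max(x)$ be the largest word occurring in $\Phi(x)$. Words of the form $\max(x)$ are called *good*.

A nonempty word is *Lyndon* if it is smaller than all its nonempty proper suffixes. Given a total order on $\Delta^+$, call $\gamma\in\Delta^+$ *convex* if $\alpha<\gamma<\beta$ whenever $\gamma=\alpha+\beta$ with $\alpha<\beta$ in $\Delta^+$. The order is *convex* if every positive root is.

### Statements

**Theorem A** (Lalonde–Ram, Rosso). *Taking weights is a bijection from the good Lyndon words to $\Delta^+$. Write $\gamma\mapsto l(\gamma)$ for its inverse, and put $\alpha<\beta$ if $l(\alpha)<l(\beta)$. This order is convex, and the good words are exactly the words*
$$g=l(\gamma_1)^{a_1}\cdots l(\gamma_k)^{a_k},\qquad \gamma_1>\dots>\gamma_k. \tag{2}$$

This convex order determines Lusztig's root vectors $E_\gamma$ and the PBW basis
$$E_g=E_{\gamma_k}^{(a_k)}\cdots E_{\gamma_1}^{(a_1)},\qquad E_\gamma^{(a)}=E_\gamma^a/[a]_\gamma!\,.$$
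Here $[a]_\gamma!$ is the bar-invariant quantum factorial in $q^{(\gamma,\gamma)/2}$. Let $b_g$ be the canonical basis vector congruent to $E_g$ modulo $q$. These definitions are recalled in §2.

The *co-standard factorization* of a Lyndon word $w$ of length at least $2$ is $w=uv$, where $u$ is its longest proper Lyndon prefix. Then $v$ is Lyndon too (Lemma 1). Rosso's Lyndon basis is defined by
$$r_i=e_i,\qquad r_w=r_ur_v-q^{(|u|,|v|)}r_vr_u,\qquad r_g=r_{l(\gamma_1)}^{a_1}\cdots r_{l(\gamma_k)}^{a_k}.$$

**Theorem B** (Leclerc). *For every good word $g$ there is a nonzero bar-invariant $\kappa_g\in\mathcal A$ such that:*

- **(a)** *$\max(b_g^*)=g$, and the coefficient of $g$ in $\Phi(b_g^*)$ is $\kappa_g$;*
- **(b)** *$b_g\in E_g+\sum_{h>g}q\mathbb Z[q]\,E_h$;*
- **(c)** *$\sigma(r_g)=\kappa_gE_g$;*
- **(d)** *$\max(E_g)=\max(r_g)=g$.*

Parts (a) and (d) are the main theorems of [Le], Theorems 40 and 36. Part (b) is Proposition 38 there. Part (c) contains Theorem 28 and shows that $\kappa_g$ is Leclerc's constant.

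### Earlier proofs

Lalonde and Ram [LR] found the bijection for $U(\mathfrak n)$, and Rosso [Ro] brought it to quantum groups. Leclerc rederives it by finding the largest word in a shuffle product. He proves one of the two convexity inequalities and quotes the other from [Ro].

Leclerc then identifies the Lyndon and PBW root vectors, using a structure lemma for co-standard factorizations and the Levendorskii–Soibelman formula. A braid group computation shows that $\kappa_g$ is bar-invariant. From this he obtains unitriangularity of the bar involution, and then (b) and (a). For (d) he introduces a second bilinear form.

Clark, Hill and Wang [CHW] prove a generalization of (d) directly from the combinatorics of shuffles of Lyndon words. They then establish straightening, coproduct and orthogonality formulas and construct the canonical basis. Martin and Tsymbaliuk [MT] follow this method for two-parameter PBW bases.

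Some individual steps also have other proofs. Angiono [An] proves convexity and orthogonality for Nichols algebras of diagonal type with finite root system. Neguţ and Tsymbaliuk [NT] prove a loop version of convexity, after establishing the corresponding bijection and Leclerc's recursion for it. Tingley [Ti] proves unitriangularity for all reduced words in types $ADE$ by following root vectors through braid moves.

### What is new

The contribution is the proof, which makes three simplifications.

1. **One induction proves all of Theorem A.** Convexity below height $n$ determines the good words of length $n$, and these give convexity in height $n$. No lemma on shuffles is needed.
2. **Triangularity of the PBW basis follows from weights alone.** Every vector of weight $\gamma$ is a combination of monomials $m_w$ with $w\ge l(\gamma)$. So the largest word of $b_g^*$ is found without identifying the Lyndon and PBW bases. That identification becomes a short final step.
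3. **A determinant proves that $\kappa_g$ is bar-invariant.** This replaces the braid group computation.

The monomial filtration and the use of brackets come from [LR, Ro]. The decomposition of a root chosen in §4 appears in Leclerc's proof of his Theorem 28, and our recursion is a variant of his Proposition 25. The lemmas of §3 use standard techniques, and we claim no novelty for them separately.

## 2. Standard facts used

We use the following facts. All predate [Le], and none concerns good words.

**(F1)** Every word is uniquely a nonincreasing product of Lyndon words. If $u<v$ are Lyndon, then $uv$ is Lyndon, so $u<uv<v$. [Lo, §5.1]

**(F2)** Every nonsimple positive root is a sum of two positive roots, necessarily distinct. If $\alpha\ne\beta$ are roots and $(\alpha,\beta)>0$, then $\alpha-\beta$ is a root. If $\alpha,\beta,\alpha+\beta\in\Delta^+$, then $[\mathfrak n_\alpha,\mathfrak n_\beta]=\mathfrak n_{\alpha+\beta}$. [Hu, §§8–10]

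**(F3)** The weight $\nu$ part of $U_{\mathcal A}$ is free of rank $\dim U_\nu$. Setting $q=1$ gives $\mathbb C\otimes_{\mathcal A}U_{\mathcal A}\cong U(\mathfrak n)$, the $e_i$ becoming Chevalley generators. [Lu, §§14.4, 33.1]

**(F4)** A convex order $\beta_1<\dots<\beta_N$ comes from a unique reduced expression $s_{i_1}\cdots s_{i_N}$ of the longest Weyl group element, by $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ [Pa]. Put $E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(e_{i_k})\in U_{\beta_k}$, where $T_i$ is Lusztig's $T'_{i,-1}$ with $v=q^{-1}$. The products $E_{\mathbf c}=E_{\beta_1}^{(c_1)}\cdots E_{\beta_N}^{(c_N)}$ form an orthogonal $\mathcal A$-basis of $U_{\mathcal A}$. [Lu, §§38.2, 40.2, 41.1]

**(F5)** The canonical basis is an $\mathcal A$-basis of $U_{\mathcal A}$ consisting of homogeneous bar-invariant vectors. Each PBW basis labels it by the rule $b_{\mathbf c}-E_{\mathbf c}\in\sum_{\mathbf d}q\mathbb Z[q]E_{\mathbf d}$. [Lu, §§14.2–14.4, 41.1], with the signs settled in [Sa, Lu2].

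**(F6)** For $\alpha<\beta$, the element $E_\beta E_\alpha-q^{-(\alpha,\beta)}E_\alpha E_\beta$ is a linear combination of PBW vectors involving only roots strictly between $\alpha$ and $\beta$. [LS], [DP, §9.3]

In (F5), $\mathbf d$ runs over all labels of the same weight as $\mathbf c$, including $\mathbf c$ itself, so no triangularity is assumed. We take the existence of the canonical basis as known, whereas [Le] and [CHW] also reconstruct it. Fact (F6) is used only for the assertions about $r_g$.

## 3. Two lemmas

**Lemma 1.** *Let $w=uv$ be the co-standard factorization of a Lyndon word.*

- (i) *The word $v$ is Lyndon, and $u<v$.*
- (ii) *If a Lyndon word $x$ is shorter than $w$ and $x<w$, then $x\le u$.*

*Proof.* (i) Let $v=v_1\cdots v_k$ be the factorization of (F1). Then $u<w<v_k\le v_1$. So $uv_1$ is a Lyndon prefix of $w$ longer than $u$, which forces $v=v_1$.

(ii) Let $w^-$ be $w$ without its last letter. The hypotheses give $x\le w^-$. Let $w^-=u_1\cdots u_k$ be the factorization of (F1). Then $u_1$ is a prefix of $u$, so all $u_j\le u$. If $u<x$, then (F1) gives $u_jx<x$ for every $j$. Hence
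$$w^-<u_1\cdots u_kx<u_1\cdots u_{k-1}x<\dots<x,$$
a contradiction. ∎

**Lemma 2.** *Take a total order on $\Delta^+$ for which all positive roots of height less than $n$ are convex. Among these roots there is no relation of either of the following forms:*

- (i) *$\lambda_1+\dots+\lambda_s=\mu_1+\dots+\mu_t$, with $s,t\ge1$ and $\lambda_i<\mu_j$ for all $i,j$;*
- (ii) *$\lambda_1+\dots+\lambda_s=\alpha+\beta$, with $\lambda_i\le\alpha<\beta$ for all $i$.*

*Proof.* (i) Take such a relation with $s+t$ minimal. The inner product of its two sides is positive, so $(\lambda_i,\mu_j)>0$ for some $i,j$. By (F2), either $\lambda_i=\delta+\mu_j$ or $\mu_j=\lambda_i+\delta$, where $\delta$ is a positive root of height less than $n$.

In the first case, convexity of $\lambda_i$ gives $\delta<\lambda_i$; replace $\lambda_i$ by $\delta$ and delete $\mu_j$. In the second, convexity of $\mu_j$ gives $\delta>\mu_j$; replace $\mu_j$ by $\delta$ and delete $\lambda_i$. The side containing $\delta$ is nonzero, so neither side becomes empty. This is a shorter relation of the same form, a contradiction.

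(ii) If no $\lambda_i$ equals $\alpha$, the relation has form (i). Otherwise it has form (i) after cancelling one $\alpha$. ∎

## 4. Proof of Theorem A

### The monomial filtration

Let $U_{\ge w}$ be the span of the $m_v$ with $|v|=|w|$ and $v\ge w$. Define $U_{>w}$ similarly. These spaces are bar-stable. Words of equal weight have equal length, so
$$U_{\ge w}\,U_{\ge v}\subseteq U_{\ge vw},\qquad U_{>w}\,U_{\ge v}+U_{\ge w}\,U_{>v}\subseteq U_{>vw}. \tag{3}$$
By (1), $w$ is good exactly when some vector of weight $|w|$ is orthogonal to $U_{>w}$ but not to $m_w$. Since the form is nondegenerate,
$$w\text{ is good}\iff m_w\notin U_{>w}.$$
This has two immediate consequences.

- **(G1)** The $m_g$ with $g$ good form a basis of $U$. Those with $|g|=|w|$ and $g\ge w$ form a basis of $U_{\ge w}$, and likewise for $U_{>w}$.
- **(G2)** Every factor of a good word is good, by (3).

### Candidate words

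We define words $l(\gamma)$ of weight $\gamma$ by recursion on height, and will show that they are the good Lyndon words. Put $l(\alpha_i)=i$. For nonsimple $\gamma$, consider the decompositions $\gamma=\gamma'+\gamma''$ into positive roots with $l(\gamma')<l(\gamma'')$. Choose the one with $l(\gamma')$ **largest**, and put
$$l(\gamma)=l(\gamma')\,l(\gamma'').$$
From now on $\gamma',\gamma''$ denote this choice. For example, in type $G_2$ with $\alpha_1$ short and $1<2$, the words are $1<1112<112<11212<12<2$.

Each $l(\gamma)$ is Lyndon by (F1). Order $\Delta^+$ by these words, and let $G$ be the set of words of the form (2). Define elements of $U_{\mathcal A}$ by
$$R_{\alpha_i}=e_i,\qquad R_\gamma=R_{\gamma''}R_{\gamma'}-q^{-(\gamma',\gamma'')}R_{\gamma'}R_{\gamma''},\qquad R_g=R_{\gamma_k}^{a_k}\cdots R_{\gamma_1}^{a_1}.$$
Since $l(\gamma'')l(\gamma')>l(\gamma)$, induction and (3) give
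$$R_g\equiv m_g \pmod{U_{>g}}\qquad(g\in G). \tag{4}$$
At $q=1$, each $R_\gamma$ becomes a nonzero vector of $\mathfrak n_\gamma$, by (F2). So the $R_g$ become a classical PBW basis of $U(\mathfrak n)$. By (F3), **the $R_g$ with $g\in G$ form a basis of $U$.**

### The induction

Theorem A is contained in the following statement.

**Proposition 3.**

- (i) *The good words are exactly the words in $G$.*
- (ii) *For nonsimple $\gamma$, the factorization $l(\gamma)=l(\gamma')l(\gamma'')$ is co-standard.*
- (iii) *Every positive root is convex.*

*Proof.* We prove the three assertions together for words of length $n$ and roots of height $n$. They are clear for $n\le1$. Let $n\ge2$ and assume them below $n$, so that Lemma 2 applies.

*Claim. A good Lyndon word $w$ of length $n$ equals some $l(\gamma)$, and its co-standard factorization is $l(\gamma')l(\gamma'')$.*

By Lemma 1(i), (G2) and induction, the co-standard factorization of $w$ is $l(\alpha)l(\beta)$ for some roots $\alpha<\beta$. There is a word $g\in G$ of weight $\alpha+\beta$ with $g\le w$. Otherwise (4) would put a basis of $U_{\alpha+\beta}$ inside $U_{>w}$, and $w$ would not be good. By Lemma 1(ii),
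$$\text{every proper Lyndon prefix of }g\text{ is at most }l(\alpha). \tag{5}$$

If $g$ had two or more Lyndon factors, then by (5) the first, and hence all of them, would be at most $l(\alpha)$. Their weights sum to $\alpha+\beta$, contradicting Lemma 2(ii). So $\gamma=\alpha+\beta$ is a root and $g=l(\gamma)$. Now (5) gives $\gamma'\le\alpha$, while the choice of $\gamma'$ gives $\gamma'\ge\alpha$. Thus $(\alpha,\beta)=(\gamma',\gamma'')$, which proves the Claim.

(i) By (F1), (G2), the Claim and induction, every good word of length $n$ lies in $G$. In each weight $\nu$, both $G$ and the set of good words have $\dim U_\nu$ elements. So they agree in length $n$.

(ii) If $\gamma$ has height $n$, then $l(\gamma)$ is good by (i), and the Claim applies to it.

(iii) Let $\gamma=\alpha+\beta$ have height $n$, with $\alpha<\beta$. Then $\alpha\le\gamma'<\gamma$. If $\beta<\gamma$, then (ii) and Lemma 1(ii) give $\beta\le\gamma'$. The relation $\alpha+\beta=\gamma'+\gamma''$ then contradicts Lemma 2(ii). Hence $\gamma<\beta$. ∎

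Lemma 2(i) now applies to all positive roots. In particular:

**(G3)** If a root $\gamma$ is a sum of two or more positive roots, then some summand is smaller than $\gamma$ and some summand is larger.

## 5. Proof of Theorem B

Call a basis $(X_g)_{g\in G}$ of $U$ *adapted* if $X_g\in U_{\ge g}$ for all $g$. For such a basis, (G1) and a dimension count show that the $X_h$ with $|h|=|w|$ and $h\ge w$ span $U_{\ge w}$, and likewise for $U_{>w}$. Therefore $m_g\equiv c_gX_g\pmod{U_{>g}}$ for some $c_g\ne0$, and $X_g$ does not occur in the expansion of $m_w$ when $w>g$. By (1), this says
$$\Phi(X_g^*)=c_g\,g+\text{a combination of smaller words}. \tag{6}$$
We show that the PBW and canonical bases are both adapted, with the same constants.

### Step 1. The PBW basis is adapted

By (G3), every good word of weight $\gamma\in\Delta^+$ other than $l(\gamma)$ begins with a Lyndon factor larger than $l(\gamma)$. So $l(\gamma)$ is the smallest good word of its weight, and (G1) gives
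$$U_\gamma=U_{\ge l(\gamma)}.$$
In particular $E_\gamma\in U_{\ge l(\gamma)}$. By (3), $E_g\in U_{\ge g}$ for all $g\in G$.

Define $\kappa_g\neq0$ by
$$m_g\equiv\kappa_gE_g\pmod{U_{>g}}. \tag{7}$$
It lies in $\mathcal A$ by (F4). Multiplying the congruences (7) for the Lyndon factors of $g$, and using (3), gives
$$\kappa_g=\prod_{j=1}^k\kappa_{l(\gamma_j)}^{\,a_j}\,[a_j]_{\gamma_j}!\,. \tag{8}$$

### Step 2. The constants are bar-invariant

Fix a weight $\nu$ and compare the three bases $(m_g)$, $(E_g)$ and $(b_g)$ of $U_\nu$.

By (7), the matrix expressing $(m_g)$ in terms of $(E_g)$ is triangular, with determinant $\prod_{|g|=\nu}\kappa_g$. The determinant of the matrix expressing $(b_g)$ in terms of $(E_g)$ is a unit of $\mathcal A$, since both are $\mathcal A$-bases. It lies in $1+q\mathbb Z[q]$ by (F5), so it equals $1$.

Hence $\prod_{|g|=\nu}\kappa_g$ is the determinant of the matrix expressing $(m_g)$ in terms of $(b_g)$. Both of these bases consist of bar-invariant vectors, so this product is bar-invariant.

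Now take $\nu=\gamma\in\Delta^+$ and use induction on height. By (8), every factor of the product other than $\kappa_{l(\gamma)}$ is bar-invariant. These factors are nonzero, so $\kappa_{l(\gamma)}$ is bar-invariant as well. By (8) again, every $\kappa_g$ is bar-invariant.

### Step 3. Proof of (a) and (b)

Write $b_g=\sum_hp_hE_h$, where $p_h\in\delta_{gh}+q\mathbb Z[q]$ by (F5). Let $h$ be the smallest word with $p_h\ne0$. Then
$$b_g\equiv(p_h/\kappa_h)\,m_h\pmod{U_{>h}}.$$
The bar involution fixes $b_g$ and $m_h$ and preserves $U_{>h}$. Since $m_h\notin U_{>h}$, it fixes $p_h/\kappa_h$. By Step 2 it fixes $p_h$.

A bar-invariant polynomial in $q$ is constant, so $0\ne p_h=\delta_{gh}$. Thus $h=g$ and $p_g=1$, which is (b).

It follows that $(b_g)$ is adapted and $m_g\equiv\kappa_gb_g\pmod{U_{>g}}$. Formula (6) now gives (a).

### Step 4. Proof of (c)

By Proposition 3(ii) and the definitions, $\sigma(r_g)=R_g$. We show by induction on height that $R_\gamma$ is a multiple of $E_\gamma$. This is clear for simple roots, whose weight spaces are one-dimensional.

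For nonsimple $\gamma$, induction and (F6) express $R_\gamma$ through PBW vectors of weight $\gamma$ that involve only roots larger than $\gamma'$. By (G3), any PBW vector of weight $\gamma$ other than $E_\gamma$ involves a root $\delta<\gamma$ of smaller height. Lemma 1(ii) gives $\delta\le\gamma'$, so that vector does not occur.

Therefore each $R_g$ is a multiple of $E_g$. Comparing (4) with (7) gives $R_g=\kappa_gE_g$.

### Step 5. Proof of (d)

By orthogonality (F4), $E_g$ is a nonzero multiple of $E_g^*$. So $\max(E_g)=g$ by Step 1 and (6).

For homogeneous $x$ we have
$$e_i'(\sigma x)=q^{-(\alpha_i,\,|x|-\alpha_i)}\,\sigma(e_i'x).$$
It suffices to check this on a monomial $x$. Each way of writing it as $y\,e_i\,z$ contributes $q^{-(\alpha_i,|z|)}\sigma(yz)$ to both sides.

Iterating, each coefficient of $\Phi(\sigma x)$ is a power of $q$ times the bar of the corresponding coefficient of $\Phi(x)$. Hence $\sigma$ preserves $\max$. Since $r_g=\sigma(\kappa_gE_g)$, we conclude that $\max(r_g)=g$. ∎

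**Remark.** The introduction of [Le] highlights two further properties of $\Phi$. Both follow directly from (1), as they do there. A homogeneous sum $\sum c_ww$ lies in $\Phi(U)$ exactly when $m_w\mapsto c_w$ defines a linear form on that weight space, that is, when the $c_w$ satisfy the linear equations imposed by the $q$-Serre relations (Theorem 5). The coefficient of $w$ in $\Phi(b_g^*)$ is the coefficient of $b_g$ in $m_w$, which in types $ADE$ lies in $\mathbb N[q,q^{-1}]$ by Lusztig's positivity theorem [Lu, 14.4.13] (Theorem 42).
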